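# The Ramsey function of CIS graphs is quasi-polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is CIS if every maximal clique meets every maximal stable set. We prove that every $n$-vertex CIS graph has a clique or stable set of size $2^{\Omega((\log n)^{1/3})}$, although CIS graphs have no forbidden induced subgraph. We also construct CIS graphs whose cliques and stable sets have size at most $2^{(\log n)^{2/3+o(1)}}$. Thus CIS graphs do not have the Erdős–Hajnal property, which answers a question of Alcón, Gutierrez and Milanič. Further, every $n$-vertex graph is an induced subgraph of a CIS graph of order $n^{O(\log n)}$, and this is optimal. Finally, vertex-transitive CIS graphs contain all graphs as induced subgraphs, and have unbounded chromatic number already at clique number four.

## 1. Introduction

Graphs are finite and simple, and logarithms are to base 2. We write $|G|$, $\alpha(G)$, $\omega(G)$ and $\chi(G)$ for the order and the stability, clique and chromatic numbers. Open and closed neighbourhoods are denoted by $N(\cdot)$ and $N[\cdot]$. A graph is *CIS* if every inclusion-maximal clique meets every inclusion-maximal stable set. This property is preserved by complementation.

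### Previous results

Dobson, Hujdurović, Milanič and Verret [4] proved that vertex-transitive CIS graphs satisfy $|G|=\alpha(G)\omega(G)$. They asked whether all CIS graphs satisfy $|G|\le\alpha(G)\omega(G)$, as perfect graphs do.

Alcón, Gutierrez and Milanič [1] showed that the ratio $|G|/(\alpha(G)\omega(G))$ is unbounded. The order of their examples is still polynomial in $\alpha\omega$. They asked whether $|G|\le(\alpha(G)\omega(G))^k$ for some absolute constant $k$, that is, whether CIS graphs have the Erdős–Hajnal property [1, Questions 2 and 3].

Two other central problems on CIS graphs were recently settled: recognition is coNP-complete [12], and Gurvich's $\Delta$-conjecture holds [10]. For the order problem, to our knowledge, there was neither a superpolynomial example nor any upper bound beyond the exponential Ramsey bounds valid for all graphs. The Erdős–Hajnal theorem [5] does not apply, because every graph is an induced subgraph of a CIS graph [2].

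### New results

Let $f(h)$ be the largest order of a CIS graph with $\alpha,\omega\le h$. Our main theorem says that $f$ is superpolynomial, but only quasi-polynomial.

**Theorem 1.** There are constants $c,C>0$ such that, for all large $h$,
$$
c\,\frac{(\log h)^{3/2}}{(\log\log h)^{1/2}}\ \le\ \log f(h)\ \le\ C(\log h)^3 .
$$

The lower bound answers the question of [1] negatively. We do not determine the exact exponent between $3/2$ and $3$.

The same phenomenon occurs for bounded clique number. Let $e(w)$ be the infimum of the numbers $e$ such that $|G|=O(\alpha(G)^e)$ for CIS graphs with $\omega(G)\le w$. For arbitrary graphs, the corresponding exponent is linear in $w$.

**Theorem 2.** There is $c>0$ such that, for all large $w$,
$$
c\sqrt{\log w/\log\log w}\ \le\ e(w)\ \le\ 1+\log w .
$$

The standard embedding of a graph in a CIS graph adds one vertex for each maximal clique, so it can have exponential order [2, 12]. We determine the worst-case cost of an embedding, up to a constant factor in the exponent.

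**Theorem 3.** Every $n$-vertex graph is an induced subgraph of a CIS graph of order at most $n^{(1/2+o(1))\log n}$. For infinitely many $n$, some $n$-vertex graph requires order $n^{\Omega(\log n)}$.

The lower bound here is a short consequence of a theorem of Pabbaraju [11].

Finally, we return to the other two questions of [4]. Question 6.2 asks whether $\chi=\omega$ for vertex-transitive CIS graphs. Hujdurović [9] found a counterexample on 35 vertices. We show that $\chi$ is not bounded by any function of $\omega$. Part (c) below answers Question 6.3.

**Theorem 4.**

(a) Every graph is an induced subgraph of a vertex-transitive CIS graph.

(b) There are arbitrarily large vertex-transitive CIS graphs $\Gamma$ with $\omega(\Gamma)=4$ and $\chi(\Gamma)=\Omega(\log|\Gamma|)$. Both the number 4 and the logarithmic growth are optimal.

(c) There is a regular CIS graph that is not vertex-transitive, although both it and its complement are connected, well-covered and irreducible.

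Here *well-covered* means that all maximal stable sets have the same size, and *irreducible* means that distinct vertices have distinct open neighbourhoods.

## 2. The lower bounds in Theorems 1 and 2

We generalize and iterate the construction of [1], which attaches triangles to the edges of a triangle-free graph and then substitutes graphs for the original vertices.

Given graphs $R$ and $H$, define $R(H)$ as follows. Take a copy $H_u$ of $H$ for each $u\in V(R)$, and join $H_u$ completely to $H_v$ whenever $uv\in E(R)$. For each maximal clique $Q$ of $R$, add a vertex $x_Q$ whose neighbourhood is $\bigcup_{u\in Q}V(H_u)$.

**Lemma 5.** If $H$ is CIS, then $R(H)$ is CIS. If $R$ has $M$ maximal cliques, then
$$
|R(H)|\ge |R||H|,\qquad \alpha(R(H))\le\alpha(R)\alpha(H)+M,\qquad \omega(R(H))\le\omega(R)\omega(H)+1 .
$$

*Proof.* The inequalities are immediate. Every clique of $R(H)$ lies in some $N[x_Q]$. Hence a maximal clique $C$ consists of some $x_Q$ together with a maximal clique of $H_u$ for each $u\in Q$.

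A maximal stable set $S$ either contains $x_Q$ or meets $H_u$ for some $u\in Q$. In the second case its intersection with $H_u$ is a maximal stable set of $H_u$, because all vertices of $H_u$ have the same neighbours outside $H_u$. In both cases $S$ meets $C$. ∎

The point is that the large number $M$ enters only additively, so iteration makes it negligible.

Fix integers $N,w\ge2$, and put $a=\lceil 3N^{2/w}\ln N\rceil$. Consider the random graph on $N$ vertices with edge probability $p=N^{-2/w}$. The expected number of cliques of size $w+1$ is at most $1/(w+1)!\le1/6$. The expected number of stable sets of size $a+1$ is at most $(Ne^{-pa/2})^{a+1}\le1/2$. So there is an $N$-vertex graph $R$ with $\omega(R)\le w$ and $\alpha(R)\le a$. It has at most $N^w$ maximal cliques.

Let $H_0=K_1$ and $H_{k+1}=R(H_k)$, and put $G=H_{w^2}$. By Lemma 5, $G$ is CIS, and summing geometric series gives
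$$
|G|\ge N^{w^2},\qquad \alpha(G)\le 2N^wa^{w^2},\qquad \omega(G)\le 2w^{w^2}. \tag{1}
$$

**For Theorem 1,** let $w$ be the largest integer with $2w^{6w^2}\le h$, and take $N=w^w$. Then $a=\lceil3w^3\ln w\rceil\le w^5$, so (1) gives $\alpha(G),\omega(G)\le h$ and $\log|G|\ge w^3\log w$. Since $w^2\log w=\Theta(\log h)$, the lower bound follows.

**For Theorem 2,** fix $w$ and let $N\to\infty$. Then (1) gives $\alpha(G)\le N^{3w+o(1)}$, so $e(2w^{w^2})\ge w/3$. The lower bound follows because $e$ is nondecreasing.

## 3. The upper bound in Theorem 1

We first show that, in every induced subgraph of a CIS graph, either the cliques or the stable sets have an efficient fractional cover by small sets. We then show that such a cover forces a large sparse pair. The halving argument of Erdős and Hajnal [5] finishes the proof.

A *$K$-cover* of an $n$-vertex graph $H$ is a probability distribution on sets $X\subseteq V(H)$ with $|X|\le2n/3$, such that
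$$
\Pr(Q\subseteq X)\ge1/K\quad\text{for every clique }Q\text{ of }H.
$$

**Lemma 6.** Let $G$ be CIS with $\alpha(G),\omega(G)\le h$, and let $U\subseteq V(G)$ have size at least 6. Then $G[U]$ or its complement has a $2h$-cover.

*Proof.* Let $L=\{v\in V(G):|N(v)\cap U|\le|U|/2\}$. Consider the zero-sum game in which one player chooses a maximal stable set $S$ of $G$ and the other chooses a maximal clique $C$ of $G$. The first player wins if the unique vertex of $S\cap C$ is in $L$. By the minimax theorem, one player has a mixed strategy that wins with probability at least $1/2$ against every choice of the other.

Suppose this is the first player. Sample $S$ from that strategy, and then choose $v\in S$ uniformly. Put $X=N[v]\cap U$ if $v\in L$, and $X=\varnothing$ otherwise. Then $|X|\le|U|/2+1\le2|U|/3$. Extend a given clique $Q\subseteq U$ to a maximal clique $C$ of $G$. With probability at least $1/(2h)$ we have $v\in C\cap L$, and then $Q\subseteq X$.

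Suppose it is the second player. Sample $C$, and choose $v\in C$ uniformly. Put $X=U\setminus N(v)$ if $v\notin L$, and $X=\varnothing$ otherwise. Then $|X|<|U|/2$. By the same argument, every stable subset of $U$ lies in $X$ with probability at least $1/(2h)$. ∎

The next lemma is the main step. It holds for arbitrary graphs.

**Lemma 7.** Let $K\ge2$, let $y$ be a positive integer, and put
$$
\varepsilon=2^{-y},\qquad t=\lfloor48\log K\rfloor+1,\qquad r=ty,\qquad \theta=2^{-53r}.
$$
If an $n$-vertex graph $H$ has a $K$-cover, then there are sets $A,B\subseteq V(H)$, not necessarily disjoint, such that $|A|,|B|\ge\theta n$ and every vertex of $A$ has fewer than $\varepsilon|B|$ neighbours in $B$.

The idea is to count cliques with weights that favour those escaping the cover. If there is no sparse pair, this weighted count grows faster than the cover allows.

*Proof.* Write $U=V(H)$, and let $\nu$ be the cover. Call a vertex $u$ *poor for* a set $B\subseteq U$ if $|B|\ge\theta n$ and $|N(u)\cap B|<\varepsilon|B|$. Suppose the conclusion fails. Then
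$$
\text{for every }B\subseteq U,\text{ fewer than }\theta n\text{ vertices are poor for }B. \tag{2}
$$

Let $\mathcal Q_i$ be the set of ordered cliques $Q=(u_1,\dots,u_i)$, with $\mathcal Q_0$ consisting of the empty sequence. For $Q\in\mathcal Q_i$, define
$$
F(Q)=\sum_X\nu(X)\,2^{-|Q\setminus X|},\qquad 
\nu_Q(X)=\frac{\nu(X)\,2^{-|Q\setminus X|}}{F(Q)} .
$$
Thus $\nu_Q$ is a probability distribution, and $F(Q)\ge1/K$. Put $\lambda=48r$ and
$$
Z_i=n^{-i}\sum_{Q\in\mathcal Q_i}F(Q)^{-\lambda}.
$$
We have $Z_0=1$ and $Z_t\le K^{\lambda}<2^{rt}$. We obtain a contradiction by proving, by induction on $i$, that
$$
Z_{i+1}\ge2^rZ_i\qquad(0\le i<t). \tag{3}
$$

*Step 1: extending a clique.* Fix $Q=(u_1,\dots,u_i)\in\mathcal Q_i$. For $z\in U$, let $p(z)=\Pr_{X\sim\nu_Q}(z\notin X)$. If $z$ is adjacent to all vertices of $Q$, then $F(Q,z)=F(Q)(1-p(z)/2)$. For $p\in[0,1]$ we have $(1-p/2)^{-48}\ge e^{24p}\ge24p$. Hence
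$$
F(Q,z)^{-\lambda}\ge24^r\,p(z)^r\,F(Q)^{-\lambda}. \tag{4}
$$

Sample $X_1,\dots,X_r$ independently from $\nu_Q$, and write $\mathbb E_Q$ for the corresponding expectation. Define
$$
B_0=U\setminus(X_1\cup\dots\cup X_r),\qquad B_j=B_{j-1}\cap N(u_j)\quad(1\le j\le i).
$$
Since $p(z)^r=\Pr(z\in B_0)$, summing (4) gives
$$
Z_{i+1}\ge24^r\,n^{-i}\sum_{Q\in\mathcal Q_i}F(Q)^{-\lambda}\;\mathbb E_Q\frac{|B_i|}{n}. \tag{5}
$$
The average of $p(z)$ over $U$ is at least $1/3$, so convexity gives
$$
\mathbb E_Q\frac{|B_0|}{n}\ge3^{-r}. \tag{6}
$$

*Step 2: comparing $B_i$ with $B_0$.* Let $b_j=1$ if $u_j$ is poor for $B_{j-1}$, and $b_j=0$ otherwise. We claim that always
$$
\frac{|B_i|}{n}\ge2^{-r}\Big(\frac{|B_0|}{n}-2^r\theta-\sum_{j=1}^ib_j\Big). \tag{7}
$$
We may assume that the right side is positive. Then every $b_j$ is zero and $|B_0|>2^r\theta n=\varepsilon^{-t}\theta n$. Induction on $j$ gives $|B_j|\ge\varepsilon^j|B_0|\ge\theta n$ for all $j\le i$. Since $\varepsilon^i\ge2^{-r}$, this proves (7).

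*Step 3: poor vertices carry little weight.* Fix $1\le j\le i$, and let $Q'$ be $Q$ with $u_j$ deleted. From the definitions,
$$
F(Q)\ge F(Q')/2\qquad\text{and}\qquad \nu_Q(X)\le2\nu_{Q'}(X)\ \text{ for all }X.
$$
So replacing $F(Q)^{-\lambda}$ by $F(Q')^{-\lambda}$, and sampling $X_1,\dots,X_r$ from $\nu_{Q'}$ instead of $\nu_Q$, costs a factor of at most $2^{\lambda+r}=2^{49r}$.

The set $B_{j-1}$ is determined by $Q'$ and $X_1,\dots,X_r$. Once these are fixed, (2) leaves fewer than $\theta n$ choices of $u_j$ with $b_j=1$. Therefore
$$
n^{-i}\sum_{Q\in\mathcal Q_i}F(Q)^{-\lambda}\,\mathbb E_Qb_j
\ \le\ 2^{49r}n^{-i}\sum_{Q'\in\mathcal Q_{i-1}}F(Q')^{-\lambda}\,\theta n
\ =\ 2^{49r}\theta Z_{i-1}. \tag{8}
$$
By the induction hypothesis, $Z_{i-1}\le Z_i$. When $i=0$, this step is not needed.

*Step 4: conclusion.* Combining (5)–(8) gives
$$
Z_{i+1}\ge12^r\big(3^{-r}-2^r\theta-t\,2^{49r}\theta\big)Z_i .
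$$
Since $t\le r$, we have $(2^r+t2^{49r})\theta\le2^{50r}\theta=8^{-r}\le3^{-r}/2$. Thus $Z_{i+1}\ge4^rZ_i/2\ge2^rZ_i$, which proves (3). ∎

**Proof of the upper bound in Theorem 1.** Let $G$ be CIS with $\alpha(G),\omega(G)\le h$, where $h\ge2$. Take $K=2h$ and $y=\lceil\log(4h)\rceil$ in Lemma 7. Then $\varepsilon\le1/(4h)$ and $\log(1/\theta)=O((\log h)^2)$. For $U\subseteq V(G)$, write $\Pi(U)=\alpha(G[U])\,\omega(G[U])$.

We claim that every $U$ with $|U|\ge4h/\theta$ has a subset $U'$ with
$$
|U'|\ge\theta|U|/2\qquad\text{and}\qquad\Pi(U')\le\Pi(U)/2 .
$$
By Lemma 6, one of $G[U]$ and its complement has a $K$-cover. Call this graph $H$, and take $A,B$ from Lemma 7. Let $I$ be a maximum stable set of $H[A]$, and put $B'=B\setminus N_H[I]$. Since $|I|\le h$ and $|B|\ge4h$,
$$
|B'|\ge|B|-h\varepsilon|B|-h\ge|B|/2 .
$$
Any stable set of $H[B']$ is disjoint from $I$ and has no edges to $I$. So $\alpha(H[A])+\alpha(H[B'])\le\alpha(H)$, and one of $A,B'$ can serve as $U'$. This proves the claim.

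Start with $V(G)$ and apply the claim for as long as possible. Since $1\le\Pi\le h^2$ on nonempty sets, there are at most $2\log h$ steps. Hence
$$
|G|\le\frac{4h}{\theta}\Big(\frac2\theta\Big)^{2\log h}=2^{O((\log h)^3)}. \qquad ∎
$$

## 4. The upper bound in Theorem 2

Let $G$ be CIS with $\omega(G)\le w$. Put $\alpha=\alpha(G)$, $\varepsilon=1/(4w)$ and $\eta=\varepsilon^w/(8w)$.

**Claim.** Every $U\subseteq V(G)$ with $|U|\ge\alpha/\eta$ has a subset $U'$ with $|U'|\ge\eta|U|/\alpha$ and $\omega(G[U'])\le\omega(G[U])/2$.

The set $U'$ is nonempty, so the claim can be applied at most $\lfloor\log w\rfloor$ times in succession. This gives $|G|<(\alpha/\eta)^{\lfloor\log w\rfloor+1}$, as required.

*Proof of the claim.* Among the stable sets $T$ of $G$ satisfying
$$|N[T]\cap U|\le|T||U|/(2\alpha),$$
choose one that is inclusion-maximal. (The empty set qualifies.) The set $W=V(G)\setminus N[T]$ contains at least half of $U$. By maximality of $T$, every $v\in W$ satisfies $|N[v]\cap W\cap U|>|U|/(2\alpha)$.

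Let $C=\{v_1,\dots,v_k\}$ be a maximal clique of $G[W]$, and put $A_i=(N(v_i)\cap W\cap U)\setminus C$. Each $A_i$ has size at least $|U|/(2\alpha)-w\ge s$, where $s=|U|/(4\alpha)$.

No stable set $I\subseteq W$ meets all the sets $A_i$. Otherwise, extend $T\cup I$ to a maximal stable set of $G$, extend $C$ to a maximal clique of $G$, and let $x$ be their common vertex. The vertex $x$ has no neighbour in $T$. Also $x\notin T$, because $x\in N[v_1]$. So $x\in W$, and maximality of $C$ gives $x\in C$. But then $x$ has a neighbour in $I$, a contradiction.

We deduce that there are $A,B\subseteq U$, both of size at least $\varepsilon^ws/w$, such that
$$|B\setminus N(u)|<\varepsilon|B|\quad\text{for all }u\in A.$$
Suppose not. For $i=1,\dots,k$ in turn, choose $a_i$ in the current set $A_i$ so that $|A_j\setminus N(a_i)|\ge\varepsilon|A_j|$ for all $j>i$, and replace each such $A_j$ by $A_j\setminus N(a_i)$. This is possible because the current sets have size at least $\varepsilon^ws$, while each $j$ excludes fewer than $\varepsilon^ws/w$ vertices. The vertices $a_i$, which need not be distinct, form a stable set meeting all the original $A_i$. This is a contradiction.

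Take a maximum clique of $G[A]$, and let $B'$ be its set of common neighbours in $B$. Then $|B'|\ge3|B|/4$ and $\omega(G[A])+\omega(G[B'])\le\omega(G[U])$. One of $A,B'$ is the required set. ∎

## 5. Proof of Theorem 3

The following gluing lemma attaches twin copies of parts of a graph. A similar attachment, in complementary form, appears in the reduction of [12].

**Lemma 8.** Suppose every clique of $G$ lies in one of the sets $X_1,\dots,X_m\subseteq V(G)$. For each $i$, let $\Gamma_i$ be a CIS graph containing an induced copy of $G[X_i]$. Then $G$ is an induced subgraph of a CIS graph of order $|G|+\sum_i|\Gamma_i|$.

*Proof.* Start with the disjoint union of $G,\Gamma_1,\dots,\Gamma_m$. For each $i$ and $u\in X_i$, join $u$ to its copy in $\Gamma_i$ and to all neighbours of that copy in $\Gamma_i$. Call the result $\Gamma$.

Put $W_i=X_i\cup V(\Gamma_i)$. Let $\pi_i:W_i\to V(\Gamma_i)$ send each $u\in X_i$ to its copy and fix all other vertices. Two distinct vertices of $W_i$ are adjacent exactly when their images are equal or adjacent.

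Let $C$ be a maximal clique of $\Gamma$. It either meets some $\Gamma_i$ or is a clique of $G$, and in both cases it lies in some $W_i$. By maximality, $C=\pi_i^{-1}(C')$ for a maximal clique $C'$ of $\Gamma_i$.

Let $S$ be a maximal stable set of $\Gamma$. Then $S'=\pi_i(S\cap W_i)$ is stable. For every $x\in V(\Gamma_i)$, the set $S$ meets $N_\Gamma[x]\subseteq W_i$, so $S'$ meets $N_{\Gamma_i}[x]$. Thus $S'$ is a maximal stable set of $\Gamma_i$. It meets $C'$, so $S$ meets $C$. ∎

**Upper bound.** We use the degree splitting from Yannakakis's protocol [13]. Let $g(n)$ be the least integer such that every graph of order at most $n$ is an induced subgraph of a CIS graph of order at most $g(n)$.

Let $|G|=n\ge2$. After complementing if necessary, the set $L$ of vertices of degree at most $(n-1)/2$ has size at least $n/2$. Every clique lies in $V(G)\setminus L$ or in $N[v]$ for some $v\in L$. Among these sets at most $n$ are nonempty, and each has size at most $\lceil n/2\rceil$. Lemma 8 gives
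$$
g(n)\le n+n\,g(\lceil n/2\rceil)\le2n\,g(\lceil n/2\rceil).
$$
Since $g(1)=1$, we get $g(2^k)\le2^{k(k+3)/2}$. Now take $k=\lceil\log n\rceil$.

**Lower bound.** Call a family $\mathcal X$ of subsets of $V(G)$ a *separator* if, for each clique $Q$ and each stable set $I$ disjoint from $Q$, some $X\in\mathcal X$ contains $Q$ and misses $I$. Improving on Göös [8] and Balodis et al. [3], Pabbaraju [11] proved an $\Omega(\log^2n)$ co-nondeterministic communication lower bound for the Clique versus Independent Set problem. Equivalently, for infinitely many $n$ there is an $n$-vertex graph $G$ all of whose separators have size $n^{\Omega(\log n)}$.

Suppose $G$ is an induced subgraph of a CIS graph $\Gamma$. Extend $Q$ and $I$ to a maximal clique and a maximal stable set of $\Gamma$, and let $v$ be their common vertex. If $v\notin I$, then $N[v]$ contains $Q$ and misses $I$. If $v\in I$, then $N(v)$ does. So $G$ has a separator of size at most $2|\Gamma|$, and the lower bound follows. ∎

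## 6. Proof of Theorem 4

We use conflict graphs of partial assignments, as in [6]. Let $(D_y)_{y\in P}$ be a finite family of finite sets of Boolean variables. Its *conflict graph* has as vertices the pairs $(y,\varphi)$ with $y\in P$ and $\varphi:D_y\to\{0,1\}$. Two vertices are adjacent if their assignments disagree on a common variable. The vertices with a given $y$ form a clique, called the *fibre* of $y$.

Pairwise consistent assignments have a common extension. Hence the maximal stable sets are exactly the sets
$$
S_\Phi=\{(y,\Phi|_{D_y}):y\in P\},
$$
where $\Phi$ is an assignment of all variables. Flipping the values of variables gives automorphisms acting transitively on each fibre. So the conflict graph is vertex-transitive whenever the symmetries of the family act transitively on $P$.

### Part (a)

Let $V(G)=\{1,\dots,m-1\}$, viewed inside $\mathbb Z_m$. Let $E_i$ be the set of edges incident with $i$, and put $E_0=E(G)$.

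Let $P$ consist of the points $y=(y_k)_{k\in\mathbb Z_m}$ with entries in $\mathbb Z_m$. A *line of direction $j$* is obtained by varying coordinate $j$ and fixing the others. If $y$ lies on a line $\ell$ of direction $j$, its *role* on $\ell$ is
$$\rho(y,\ell)=j+\sum_ky_k\in\mathbb Z_m.$$
Each line has exactly one point of each role. Take a variable $(\ell,e)$ for every line $\ell$ and every $e\in E(G)$, and put
$$
D_y=\{(\ell,e):\ y\in\ell,\ e\in E_{\rho(y,\ell)}\}.
$$
Let $\Gamma$ be the conflict graph. Distinct points can share variables only if they are collinear, and all their shared variables belong to their common line.

*$\Gamma$ is vertex-transitive.* Translations by vectors of sum zero preserve lines and roles. So does the map $y\mapsto y'$ given by $y'_0=y_1+1$ and $y'_k=y_{k+1}$ for $k\ne0$, since it increases sums by one and decreases directions by one. These maps generate a group transitive on $P$.

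*$\Gamma$ is CIS.* Let $C$ be a maximal clique, and let $\Phi$ be a total assignment. The points used by $C$ are pairwise collinear, so they lie on one line $\ell$. Let $z$ be the point of role 0 on $\ell$, so that $D_z$ contains all variables of $\ell$.

By maximality, some $(y,\varphi)\in C$ is equal or nonadjacent to $(z,\Phi|_{D_z})$. Thus $\varphi$ agrees with $\Phi$ on the variables of $\ell$ in $D_y$. Each member of $C$ outside the fibre of $y$ disagrees with $\varphi$ on such a variable, so it is adjacent to $(y,\Phi|_{D_y})$. Each member of $C$ in the fibre of $y$ is equal or adjacent to this vertex. Hence $(y,\Phi|_{D_y})\in C\cap S_\Phi$.

*$\Gamma$ contains $G$.* Fix a line $\ell$. At its point of role $i\ne0$, choose an assignment in which $(\ell,\{i,k\})$ has value 1 if $i<k$ and value 0 if $i>k$, for every edge $\{i,k\}$. The assignments chosen for $i$ and $k$ conflict exactly when $ik\in E(G)$. ∎

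### Part (b)

Let $Y$ be a triangle-free graph with at least one edge. Treat its vertices as variables, and let $\Gamma(Y)$ be the conflict graph of its family of edges. For cycles this gives the graphs $Q_n$ of [4].

The edges of $Y$ used by a clique of $\Gamma(Y)$ pairwise intersect, so they have a common vertex $u$. Assignments on distinct edges must disagree at $u$, so at most two edges are used. Thus the maximal cliques are the fibres and the sets
$$
\{(e,\varphi):\varphi(u)=0\}\ \cup\ \{(e',\varphi):\varphi(u)=1\},\qquad e\cap e'=\{u\}. \tag{9}
$$
Each has size 4 and meets every $S_\Phi$. Therefore $\Gamma(Y)$ is CIS with clique number 4. It is vertex-transitive if $Y$ is edge-transitive.

Suppose $S_{\Phi_1},\dots,S_{\Phi_k}$ cover $\Gamma(Y)$. For each edge $uv$ of $Y$, some $\Phi_i$ extends the assignment $u\mapsto0$, $v\mapsto1$. So $u\mapsto(\Phi_1(u),\dots,\Phi_k(u))$ is a proper colouring of $Y$. This proves
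$$\chi(\Gamma(Y))\ge\log\chi(Y).$$

For $m$ divisible by 8, let $Y_m$ be the graph on $\{0,1\}^m$ joining vectors at Hamming distance $3m/4$. It is edge-transitive. It is triangle-free, since the three distances between three binary vectors sum to at most $2m$. The forbidden-distance theorem of Frankl and Rödl [7], applied to the even distance $3m/4$, gives $\alpha(Y_m)\le(2-\delta)^m$ for an absolute $\delta>0$ and all large $m$. Hence $\chi(\Gamma(Y_m))=\Omega(m)$, while $|\Gamma(Y_m)|\le4^{m+1}$.

It remains to check optimality. A vertex-transitive CIS graph of order $n\ge2$ has $\alpha=n/\omega$ [4]. So $\lceil\omega\ln n\rceil$ images of a maximum stable set under independent random automorphisms cover it with positive probability. If $\omega\le3$, the classification in [4] shows that each component arises from $K_1$, $K_2$, $K_3$ or $L(K_{3,3})$ by replacing vertices with stable sets, and then $\chi=\omega$. ∎

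### Part (c)

Let $Y$ be the pentagonal prism. Then $\Gamma(Y)$ is a connected 11-regular CIS graph on 60 vertices. Its complement is 48-regular, and hence connected. All maximal cliques have size 4, and all maximal stable sets have size 15.

The open and closed neighbourhoods of $(e,\varphi)$ each determine $(e,\varphi)$. Indeed, the fibre of $e$ is the only one they meet in at least three vertices, and their intersections with the neighbouring fibres determine $\varphi$. So both the graph and its complement are irreducible.

A fibre meets eight other maximal cliques in exactly two vertices, whereas a clique of the form (9) meets four. Thus automorphisms of $\Gamma(Y)$ permute the fibres, and so induce automorphisms of the line graph $L(Y)$. In $L(Y)$, an edge joining the two pentagons lies in two induced 4-cycles, while an edge of a pentagon lies in one. Hence $\Gamma(Y)$ is not vertex-transitive. ∎

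## References

1. L. Alcón, M. Gutierrez, M. Milanič, *A characterization of claw-free CIS graphs and new results on the order of CIS graphs*, arXiv:1812.05314.
2. D. Andrade, E. Boros, V. Gurvich, *On graphs whose maximal cliques and stable sets intersect*, RUTCOR Research Report 17-2006.
3. K. Balodis, S. Ben-David, M. Göös, S. Jain, R. Kothari, *Unambiguous DNFs and Alon–Saks–Seymour*, FOCS 2021.
4. E. Dobson, A. Hujdurović, M. Milanič, G. Verret, *Vertex-transitive CIS graphs*, European J. Combin. 44 (2015), 87–98.
5. P. Erdős, A. Hajnal, *Ramsey-type theorems*, Discrete Appl. Math. 25 (1989), 37–52.
6. U. Feige, S. Goldwasser, L. Lovász, S. Safra, M. Szegedy, *Interactive proofs and the hardness of approximating cliques*, J. ACM 43 (1996), 268–292.
7. P. Frankl, V. Rödl, *Forbidden intersections*, Trans. Amer. Math. Soc. 300 (1987), 259–286.
8. M. Göös, *Lower bounds for clique vs. independent set*, FOCS 2015.
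9. A. Hujdurović, *Strong cliques in vertex-transitive graphs*, arXiv:1808.09534.
10. Y. Liu, Q. Tang, *The Δ-conjecture for CIS d-graphs*, arXiv:2608.08799.
11. C. Pabbaraju, *Optimal unambiguous DNFs and Alon–Saks–Seymour*, arXiv:2608.02533.
12. R. Tao, M. Yang, W. Zang, *How difficult is it to recognize CIS graphs?*, arXiv:2608.11289.
13. M. Yannakakis, *Expressing combinatorial optimization problems by linear programs*, J. Comput. System Sci. 43 (1991), 441–466.
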